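\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,cite}
\newcommand{\pa}{\partial}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Bn}{B_\natural}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Quasi-symmetric functions and the conservation laws \\ of the KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

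\begin{document}

\maketitle

\begin{abstract}
We determine all polynomial conservation laws of the Kadomtsev-Petviashvili (KP) equation and, in every form
degree, of the KP hierarchy. Besides those built from the logarithmic derivatives of the $\tau$-function,
there is exactly one further generator in each of the degrees $3,5,7,\ldots$.
The proof starts from the noncommutative hierarchy, whose flows act as multiplication by power sums in an
algebra of quasi-symmetric functions. This determines the conservation laws for large matrices, and
we then descend to the scalar case.
\end{abstract}

\section{Introduction}
\label{sec:intro}
An infinite list of conservation laws is the oldest sign of integrability, and one wants to know when
such a list is complete. For the Korteweg-de Vries (KdV) equation this was settled in \cite{KMGZ70}.
The Kadomtsev-Petviashvili (KP) equation has three independent variables and its hierarchy has infinitely
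many, so that here the question arises for differential forms of every degree. In this work we answer it.
Our starting point is the observation of Dimakis and M\"uller-Hoissen \cite{DMH10} that the flows of the
noncommutative KP hierarchy are mirrored by multiplication with power sums in the algebra
$\QSym$ of quasi-symmetric functions.

We write the scalar KP hierarchy as
\[
   \pa_n L = [(L^n)_+,L] \, , \qquad L = \pa_1 + u_1 \pa_1^{-1} + u_2 \pa_1^{-2} + \cdots \, ,
\]
where $\pa_n$ is the derivative with respect to $t_n$ (see e.g. \cite{Dick03}).
The $\pa_n$ are commuting derivations of the polynomial ring $\cA = \bC[\pa_1^i u_j : i \geq 0,\, j \geq 1]$.
This ring is graded by a \emph{weight}, which is $j+1$ for $u_j$, $n$ for $\pa_n$, and $-n$ for $t_n$ and $dt_n$.
The potentials $v_n = \pa_n \log \tau$ have weight $n$. They are not in $\cA$, but their derivatives are.
The function $\phi = v_1$ satisfies the KP equation
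\[
   4 \, \phi_{t_1t_3} - 3 \, \phi_{t_2t_2} - \phi_{t_1t_1t_1t_1} = 6 \, (\phi_{t_1}^2)_{t_1} \, ,
\]
and $\cA$ contains the nonlocal expressions, such as $\pa_1^{-1}\phi_{t_2t_2}$, that occur in its
conserved densities.

\begin{definition}
Let $1 \leq r \leq \infty$. Consider forms in the differentials $dt_n$, $n \leq r$, with coefficients in $\cA$, and
let $d = \sum_{n \leq r} dt_n \, \pa_n$. If $r = \infty$, a form may have infinitely many terms, but only
finitely many weights. The space $\cH^q_r$ of \emph{conservation laws of degree $q$} is the
space of closed $q$-forms modulo exact ones.
\end{definition}

This is the characteristic cohomology of \cite{Vino84,BG95}, with polynomial coefficients.
All $r$-forms are closed, so the degrees of interest are $q<r$. The one-forms $dt_n$ and
$dv_m = \sum_{n \leq r} \pa_n v_m \, dt_n$ are closed. Since $\pa_n v_m = \pa_m v_n$, they satisfy the
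relation $\omega=0$, where
\[
    \omega = \sum_{n \leq r} dt_n \wedge dv_n \; .
\]
We write $\bigwedge(\ldots)$ for the free exterior algebra on the listed generators.

\begin{theorem}
\label{thm:main}
There are closed forms $\chi_3, \chi_5, \chi_7, \ldots$ of weight zero and of degrees $3,5,7,\ldots$ such that
the following holds for all $q<r$.
\begin{enumerate}
\item[(a)] $\cH^q_r$ is the part of degree $q$ of
\[
   \Big( \bigwedge( dt_n , dv_m : n \leq r , \, m \geq 1) \, \big/ \, (\omega) \Big)
   \otimes \bigwedge(\chi_3,\chi_5,\chi_7,\ldots) \; .
\]
For $r=\infty$, infinite linear combinations of monomials of equal weight are admitted.
\item[(b)] Let $r$ be finite, and allow the coefficients to depend polynomially on $t_1,\ldots,t_r$.
Then the conservation laws of degree $q$ form the part of degree $q$ of
\[
   \bigwedge( dv_1, dv_2, \ldots ; \chi_1, \chi_3, \chi_5, \ldots) \, , \qquad
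   \chi_1 = \sum_{n \leq r} t_n \, dv_n \; .
\]
\end{enumerate}
\end{theorem}

A formula for $\chi_3,\chi_5,\ldots$ is given in (\ref{chi}). The case $r=3$, $q=2$ of part (a) reads as follows.

\begin{corollary}
Every conservation law $\pa_1 F_1 + \pa_2 F_2 + \pa_3 F_3 = 0$ of the KP equation with $F_i \in \cA$ is,
up to an exact form, a linear combination of the two-forms $dt_i \wedge dt_j$, $dt_i \wedge dv_m$ and
$dv_m \wedge dv_n$. Apart from antisymmetry, $\omega=0$ is the only relation between their classes.
\end{corollary}

The forms $dv_m \wedge dt_2$ carry the familiar densities $\mathrm{res}\, L^m$, see e.g. \cite{MSS90}.
Zakharov and Schulman \cite{ZS88} studied the integrals of KP by means of its resonances.
The work closest to ours concerns the KdV hierarchy and hyperelliptic curves.
Babelon, Bernard and Smirnov \cite{BBS97} and Nakayashiki \cite{Naka07} describe the KdV fields as a module
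over the flows, and Nakayashiki and Smirnov \cite{NS01} study the corresponding complex for affine
Jacobians. A quotient of an exterior algebra by a symplectic form already appears in this circle of ideas.
A cohomological approach to conserved densities in $1+1$ dimensions is developed in \cite{FF95}.
To our knowledge, the conservation laws of KP have not been classified before, and the sequence
$\chi_3,\chi_5,\ldots$ is new. A closed three-form for KP is known as a Lagrangian multiform \cite{SNC23};
we have not compared it with $\chi_3$.

Section~\ref{sec:riccati} passes from the KP hierarchy to Sato's Riccati system.
Section~\ref{sec:qs} expresses the noncommutative Riccati system in terms of quasi-symmetric functions and
proves a vanishing theorem. Section~\ref{sec:nc} deduces the conservation laws with values in cyclic words,
and section~\ref{sec:matrices} those for large matrices. Section~\ref{sec:descent} descends
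to matrices of any size and to finitely many times. Theorem~\ref{thm:main} is proved in section~\ref{sec:KP},
and section~\ref{sec:final} adds some comments.

\section{From the KP hierarchy to the Riccati system}
\label{sec:riccati}
Let $B$ be the free associative algebra over $\bC$ with generators $X_{ij}$, $i,j \geq 0$, of weight
$i+j+1$. The \emph{order} of a word is its number of letters. We set
\[
    w_i = z^i + \sum_{j \geq 0} X_{ij} \, z^{-j-1} \; .
\]
For a nonzero integer $n$ and $i,l \geq 0$, let $\Theta^{(n)}_{il}$ be the coefficient of $z^l$ in $z^n w_i$.
The formula
\begin{equation}
   \pa_n w_i = \sum_{l \geq 0} \Theta^{(n)}_{il} \, w_l - z^n \, w_i      \label{flow}
\end{equation}
defines a derivation of $B$ of weight $n$, since its right hand side contains only negative powers of $z$.
Explicitly, for $n>0$,
\begin{align}
   \pa_n X_{ij} &= X_{i+n,j} - X_{i,j+n} + \sum_{a+b=n-1} X_{ia} X_{bj} \, ,  \label{riccati} \\
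   \pa_{-n} X_{ij} &= X_{i-n,j} - X_{i,j-n} - \delta_{i+j,n-1} \, ,            \label{negative}
\end{align}
where letters with a negative index are zero. These are the flows on the big cell of the Sato
Grassmannian \cite{Sato81,Taka89,DMH07}.

\begin{lemma}
\label{lem:flat}
The $\pa_n$ commute, and $\pa_m \Theta^{(n)} - \pa_n \Theta^{(m)} = [\Theta^{(m)},\Theta^{(n)}]$.
\end{lemma}
\begin{proof}
For the column vector $w=(w_i)$, (\ref{flow}) gives
\[
   [\pa_m,\pa_n] \, w = \big( \pa_m \Theta^{(n)} - \pa_n \Theta^{(m)} - [\Theta^{(m)},\Theta^{(n)}] \big) \, w \; .
\]
The left hand side contains only negative powers of $z$. The coefficient of $z^l$, $l \geq 0$, on the
right is the $l$-th column of the matrix in parentheses. Hence both sides vanish.
\end{proof}

Replacing the $X_{ij}$ by generic $N \times N$ matrices, we obtain derivations of the commutative
polynomial ring $\cO_N$ in the matrix entries. Let $\cO = \cO_1$. By Sato's theory
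\cite{Sato81,Taka89}, the operator $W = 1 + \sum_j X_{0j} \, \pa_1^{-j-1}$ over $\cO$ yields a solution
$L = W \pa_1 W^{-1}$ of the KP hierarchy, with potentials
\[
    v_n = - \sum_{a+b=n-1} X_{ab} \; .
\]
We identify the span $V$ of the $X_{ij}$ with $\bC[x,y]$ via $X_{ij} = x^i y^j$, as in the symbolic
method (see e.g. \cite{Wang06}). For $n>0$, the linear part of $\pa_n$ is then multiplication by
\[
    e_n = x^n - y^n \; .
\]

\begin{lemma}
\label{lem:potentials}
$\cO$ is the polynomial ring $\cA[v_1,v_2,\ldots]$, and $\pa_{-n} = n \, \pa/\pa v_n$ for $n>0$.
\end{lemma}
\begin{proof}
The linear parts of $\pa_1^i u_{j+1}$ and $v_n$ are $-(x-y)^{i+1} y^j$ and $-e_n/(x-y)$.
These form a basis of $V$. Hence the homogeneous elements $\pa_1^i u_{j+1}$ and $v_n$ freely generate $\cO$.
By (\ref{negative}) we have $\pa_{-n} W = - W \pa_1^{-n}$, so that $\pa_{-n} L = 0$, and
$\pa_{-n} v_m = n \, \delta_{mn}$.
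\end{proof}

By a \emph{module} we mean a vector space $F = \bigoplus_k F_k$, graded by a weight that is bounded below,
with finite-dimensional $F_k$ and with commuting operators $\pa_n$ of weight $n$, $n \in \bN = \{1,2,\ldots\}$.
On a tensor product of modules, $\pa_n$ acts by the Leibniz rule.
For a set $I$ of indices, let $C_I(F)$ be the complex of all formal sums of forms in the $dt_n$, $n \in I$,
with coefficients in $\prod_k F_k$, and with differential $d = \sum_{n \in I} dt_n \, \pa_n$. Its cohomology
is denoted by $H_I(F)$. Both are the direct products of their homogeneous components, so nothing is
lost by admitting infinite sums. The functor $C_I$ is exact.
We put $\Lambda_I = C_I(\bC)$ and $[r] = \{ n \in \bN : n \leq r \}$, and we drop the subscript if $I = \bN$.
For $F = \cO$ we also allow negative indices in $I$, and write $ds_n$ for $dt_{-n}$.

If $I \subset I'$, we can filter $C_{I'}(F)$ by the number of factors $dt_n$ with $n \notin I$.
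This filtration is finite in each degree. It gives the Hochschild-Serre spectral sequence
\begin{equation}
   E_1^{p,q} = \prod_{J \subset I' \setminus I , \; |J|=p} dt_J \, H^q_I(F)
   \; \Longrightarrow \; H^{p+q}_{I'}(F) \, , \qquad d_1 = \sum_{n \in I' \setminus I} dt_n \, \pa_n \, ,
   \label{HS}
\end{equation}
where $dt_J$ is the product of the $dt_n$, $n \in J$. There is a similar one for the mapping cone of a map that preserves
such filtrations.

Let $\Theta = \sum_{n \in I} \Theta^{(n)} dt_n$. By lemma~\ref{lem:flat}, $d\Theta = \Theta^2$.
We write $\Theta = \Theta_0 + Y$, where $\Theta_0$ is the value at $X=0$, so that $\Theta^{(n)}_0$ is the
shift matrix $(\delta_{l,i+n})$. Call a matrix \emph{narrow} if it has only finitely many nonzero columns.
The coefficients of $Y$ and of $\Theta_0^2$ are narrow, and multiplication by $\Theta^{(n)}$ from either side
preserves this property. Hence the coefficients of $\Theta^k$ are narrow for $k \geq 2$.
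A narrow matrix has a trace. In a product with a narrow factor, the factors can be permuted
cyclically under the trace, modulo commutators of the entries. We define the Chern-Simons forms
\begin{equation}
    \theta_{2j-1} = \tr \big( \Theta^{2j-1} - \Theta_0^{2j-1} \big) \, , \qquad
    d \theta_{2j-1} = \tr \Theta^{2j} \qquad \quad j=1,2,\ldots \; .   \label{theta}
\end{equation}
Over $\cO_N$ the trace includes the matrix trace. For $j \geq 2$, moving one factor $\Theta$ around the trace
changes the sign of $\tr \Theta^{2j}$, so this form vanishes modulo commutators. In the same way,
$\tr \Theta^2$ reduces to $\tr \Theta_0^2$, and $\Theta_0^2 = 0$ if $I \subset \bN$. If $N=1$ and $I$ consists of $[r]$ and all
negative integers, then $\theta_1 = - \sum_{n \leq r} v_n \, dt_n$, and hence
\begin{equation}
    d \theta_1 = \tilde\omega := \sum_{n \leq r} n \, dt_n \wedge ds_n \; .   \label{anomaly}
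\end{equation}

Let $\Xi$ be the exterior algebra with generators $\xi_1,\xi_3,\ldots$ of degrees $1,3,\ldots$.
For $I \subset \bN$, all $\theta_{2j-1}$ are closed over $\cO_N$. So $\xi_k \mapsto \theta_k$
defines a map of complexes
\[
    \kappa_I : \; \Lambda_I \otimes \Xi \; \longrightarrow \; C_I(\cO_N) \, ,
\]
with zero differential on the left. Most of our work goes into the following result.

\begin{theorem}
\label{thm:riccati}
For every $N \geq 1$ and $1 \leq r \leq \infty$, the map $\kappa_{[r]}$ induces an isomorphism on cohomology
in degrees $q<r$, and an injection in degree $r$.
\end{theorem}

\section{Quasi-symmetric functions}
\label{sec:qs}
We need quasi-symmetric functions in two sequences of variables.
Let $E = (x-y) \, \bC[x,y]$. For $f_1,\ldots,f_k \in E$ we set
\[
   [f_1 | \cdots | f_k] = \sum_{i_1 < \cdots < i_k} f_1(x_{i_1},y_{i_1}) \cdots f_k(x_{i_k},y_{i_k}) \; .
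\]
Together with the empty word $1$, these series span an algebra $\cQ$. As a vector space it is
$\bigoplus_{k \geq 0} E^{\otimes k}$, and its product is the quasi-shuffle product \cite{Hoff00}.
Let $\cQ^+$ be the span of the nonempty words. Setting all $y_i$ to zero maps $\cQ$ onto $\QSym$.
The elements $p_n = [e_n] = \sum_i (x_i^n - y_i^n)$ are the supersymmetric power sums of \cite{DMH10}, and
\begin{equation}
   p_n \, [f_1 | \cdots | f_k] = \sum_{m=0}^k [f_1 | \cdots | f_m | e_n | f_{m+1} | \cdots | f_k]
      + \sum_{m=1}^k [f_1 | \cdots | e_n f_m | \cdots | f_k] \; .     \label{qshuffle}
\end{equation}
We regard $\cQ$ as a module, graded by polynomial degree, on which $\pa_n$ is multiplication by $p_n$.

\begin{lemma}
\label{lem:koszul}
If $\pa_1,\ldots,\pa_k$ is a regular sequence on a module $F$ and $[k] \subset I \subset \bN$, then
$H^q_I(F)=0$ for $q<k$.
\end{lemma}
\begin{proof}
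For $I=[k]$ this is the exactness of the Koszul complex. The general case follows from (\ref{HS}).
\end{proof}

\begin{proposition}
\label{prop:acyclic}
$H(\cQ \otimes F) = 0$ for every module $F$.
\end{proposition}
\begin{proof}
For $f \in E$, put $x=y=z$ in $f/(x-y)$, and let $m \, \lambda_m(f)$ be the coefficient of $z^{m-1}$ in the result.
Then $\lambda_m(e_n) = \delta_{mn}$, and $\lambda_m$ vanishes on products of two elements of $E$. Define
\[
    D_m \, 1 = 0 \, , \qquad D_m \, [f_1 | \cdots | f_k] = \lambda_m(f_1) \, [f_2 | \cdots | f_k] \; .
\]
By (\ref{qshuffle}), $[D_m,p_n] = \delta_{mn}$. Letting $D_m$ act on the first factor of $\cQ \otimes F$, we therefore have
$[D_m,\pa_n] = \delta_{mn}$.

Thus $D_k$ descends to the quotient of $\cQ \otimes F$ by the images of $\pa_1,\ldots,\pa_{k-1}$. It is locally
nilpotent, because it lowers the weight. Suppose that $g \neq 0$ lies in this quotient and that $\pa_k g = 0$.
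Choose $a$ with $D_k^a g \neq 0 = D_k^{a+1} g$. Then $0 = D_k^{a+1} \pa_k g = (a+1) D_k^a g$, a contradiction.
So $\pa_1,\ldots,\pa_k$ is a regular sequence for every $k$, and lemma~\ref{lem:koszul} applies.
\end{proof}

\begin{remark}
$D_m$ is the outer coproduct followed by a linear functional on the first factor. The proposition is a form of the
freeness of a connected Hopf algebra over a Hopf subalgebra \cite{MM65}.
\end{remark}

Let $B^+ \subset B$ be the span of the nonempty words, and let $\Bn = B^+/[B,B]$ be the space of cyclic words.
Let $\Omega$ be the bimodule $B \, \delta B \, B$ of noncommutative one-forms, taken modulo commutators with $B$.
Here $\delta$ is the universal derivation, and $\Omega$ has a basis of words
$\delta X_{i_0j_0} X_{i_1j_1} \cdots X_{i_{k-1}j_{k-1}}$, $k \geq 1$.
By (\ref{riccati}), $B^+$, $\Bn$ and $\Omega$ are modules, and $\pa_n$ commutes with $\delta$.
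We let $\pa_n$ act on $\bC[x]$ by $x^n$ and on $\bC[y]$ by $-y^n$.

\begin{proposition}
\label{prop:words}
There are isomorphisms of modules
\[
    B^+ \cong \bC[x] \otimes \cQ \otimes \bC[y] \, , \qquad \Omega \cong \cQ^+ \, ,
\]
the first of which shifts the weight by one.
\end{proposition}
\begin{proof}
We encode a word by the junctions between its letters. With $f_m = (x-y) \, y^{j_m} x^{i_{m+1}}$, let
\[
   X_{i_1j_1} \cdots X_{i_kj_k} \; \longmapsto \; x^{i_1} \otimes [f_1 | \cdots | f_{k-1}] \otimes y^{j_k} \; .
\]
This defines a linear isomorphism. The linear terms of (\ref{riccati}) multiply the left end by $x^n$, or one of the
junctions by $e_n$, or the right end by $-y^n$. The quadratic term splits one of the $k$ letters and creates the
junction $(x-y) \sum_{a+b=n-1} y^a x^b = e_n$ in its place. Comparison with (\ref{qshuffle}) proves the first
assertion.

For the second, let $i_k = i_0$ and
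\[
   \delta X_{i_0j_0} X_{i_1j_1} \cdots X_{i_{k-1}j_{k-1}} \; \longmapsto \; [f_0 | \cdots | f_{k-1}] \; .
\]
Again this is a linear isomorphism, and the linear terms multiply one junction by $e_n$. Splitting a letter $X$
inserts $e_n$ at one of the $k-1$ inner positions. Splitting $\delta X$ produces terms $\delta X \, X$ and
$X \, \delta X$. These insert $e_n$ at the first and, after a cyclic rotation, at the last position.
\end{proof}

\section{Conservation laws of the noncommutative hierarchy}
\label{sec:nc}
In this section $I = \bN$. Propositions~\ref{prop:acyclic} and \ref{prop:words} show that
\begin{equation}
    H(B^+ \otimes F) = 0 \qquad \mbox{for every module } F \; .    \label{B-acyclic}
\end{equation}
So the noncommutative Riccati system has no nonconstant conservation laws with values in $B$.
It does have conservation laws with values in $\Bn$, namely the forms $\theta_{2j-1}$. To see that they generate all others, we
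use the periodic resolution of cyclic words from cyclic homology, cf. \cite{Quil88}.

\begin{theorem}
\label{thm:cyclic}
For every module $F$, the map
\[
   \bigoplus_{j \geq 1} H^{q-2j+1}(F) \longrightarrow H^q(\Bn \otimes F) \, , \qquad
   (\alpha_j) \longmapsto \sum_j \theta_{2j-1} \wedge \alpha_j \, ,
\]
is bijective.
\end{theorem}
\begin{proof}
Let $R = [B,B]$, and define $\beta : \Omega \to R$ by $\beta(a \, \delta c) = [a,c]$. We have exact sequences of modules
\begin{align}
   & 0 \longrightarrow \Omega \longrightarrow \cQ \longrightarrow \bC \longrightarrow 0 \, , \label{seq1} \\
   & 0 \longrightarrow R \longrightarrow B^+ \longrightarrow \Bn \longrightarrow 0 \, ,   \label{seq2} \\
   & 0 \longrightarrow \Bn \stackrel{\delta}{\longrightarrow} \Omega
       \stackrel{\beta}{\longrightarrow} R \longrightarrow 0 \; .                          \label{seq3}
\end{align}
The first comes from proposition~\ref{prop:words}. The third is exact because, on words of order $k$, $\delta$ is the sum of the $k$
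cyclic rotations and $\beta$ is one rotation minus the identity. We tensor all three sequences with $F$.

By proposition~\ref{prop:acyclic}, the connecting map of (\ref{seq1}) is an isomorphism
$H^{q-1}(F) \to H^q(\Omega \otimes F)$. It is multiplication by $\sum_n p_n \, dt_n$. Under the
isomorphism $\Omega \cong \cQ^+$,
\[
    \delta \theta_1 = \sum_n dt_n \sum_{a+b=n-1} \delta X_{ab} = \sum_n p_n \, dt_n \; .
\]
Hence $\delta$ maps $\theta_1 \wedge H^{q-1}(F)$ bijectively onto $H^q(\Omega \otimes F)$, for all $q$.
In particular the connecting map $H^{q-1}(R \otimes F) \to H^q(\Bn \otimes F)$ of (\ref{seq3}) is injective, and its image is a
complement of $\theta_1 \wedge H^{q-1}(F)$. By (\ref{B-acyclic}), the connecting map
$H^{q-2}(\Bn \otimes F) \to H^{q-1}(R \otimes F)$ of (\ref{seq2}) is bijective. The composite $\Sigma$ of these two
connecting maps is thus injective, and
\begin{equation}
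   H^q(\Bn \otimes F) = \theta_1 \wedge H^{q-1}(F) \; \oplus \; \Sigma \, H^{q-2}(\Bn \otimes F) \; .
   \label{recursion}
\end{equation}

It remains to compute $\Sigma$. The expression (\ref{theta}) lifts $\theta_{2j-1}$ to $B^+$, and the differential of the
lift is $\tr \Theta^{2j}$. Let $\eta = \tr (\Theta^{2j-1} \delta \Theta)$, a form with values in $\Omega$. Then
\[
    \beta(\eta) = \tr \big( \Theta^{2j-1} Y + Y \Theta^{2j-1} \big) = 2 \tr \Theta^{2j} \; .
\]
Indeed, $\Theta_0$ has scalar entries. Therefore
$\tr (\Theta^{2j-1} \Theta_0 + \Theta_0 \Theta^{2j-1}) = 0$ for $j \geq 2$, whereas for $j=1$ both sides equal $2 \tr Y^2$.
Using $d\Theta = \Theta^2$, we find
\[
   d\eta = \tr \big( \Theta^{2j} \delta\Theta - \Theta^{2j-1} (\delta\Theta \, \Theta + \Theta \, \delta\Theta) \big)
         = - \tr ( \Theta^{2j} \delta\Theta ) = - \frac{1}{2j+1} \, \delta \theta_{2j+1} \; .
\]
Consequently, for $\alpha \in H(F)$,
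\[
   \Sigma (\theta_{2j-1} \wedge \alpha) = - \frac{1}{2(2j+1)} \, \theta_{2j+1} \wedge \alpha \; .
\]
The theorem now follows from (\ref{recursion}) by induction on $q$.
\end{proof}

Let $S(\Bn)$ be the symmetric algebra of $\Bn$, i.e. the algebra of formal products of traces.

\begin{corollary}
\label{cor:multitrace}
$\xi_k \mapsto \theta_k$ defines an isomorphism $\Lambda \otimes \Xi \to H(S(\Bn))$.
\end{corollary}
\begin{proof}
Applying theorem~\ref{thm:cyclic} $m$ times, we see that $H(\Bn^{\otimes m})$ is the free $\Lambda$-module generated by the
products $\theta_{k_1} \otimes \cdots \otimes \theta_{k_m}$, with odd $k_i$. The symmetric group $\mathfrak{S}_m$ permutes the factors
with signs, since they have odd degree. Passing to coinvariants gives the $m$-th exterior power.
Only $m \leq q$ contributes in degree $q$.
\end{proof}

\section{From words to large matrices}
\label{sec:matrices}
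Products of traces satisfy relations in $\cO_N$, but for large $N$ these have high order. We show that terms of high order
do not affect forms of low degree.

The linear part of $\pa_n$ acts on $V^{\otimes k} = \bC[x_1,y_1,\ldots,x_k,y_k]$ as multiplication by
$P_n = \sum_{i=1}^k (x_i^n - y_i^n)$. We say that a module $F$ is \emph{of word type} if it has a further grading
$F = \bigoplus_{k \geq 0} F^k$, called order, with the following properties. Each $F^{\geq k}$ is a submodule, and
$F^{\geq k}/F^{>k}$ is a direct summand of a finite sum of copies of the module $V^{\otimes k}$.
For example, $\cO_N$ is of word type.

\begin{lemma}
\label{lem:depth}
Let $F$ be of word type, and let $q<r \leq \infty$.
\begin{enumerate}
\item[(a)] If $F^k=0$ for all $k \leq q$, then $H^q_{[r]}(F)=0$.
\item[(b)] If $r$ is finite, every product of $q+1$ operators $\pa_n$, $n>r$, annihilates $H^q_{[r]}(F)$.
\end{enumerate}
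\end{lemma}
\begin{proof}
(a) The homogeneous polynomials $P_1,\ldots,P_k,y_1,\ldots,y_k$ have no common zero other than the origin. Hence they form
a regular sequence, and lemma~\ref{lem:koszul} gives $H^q_{[r]}(V^{\otimes k}) = 0$ for $q < \min(k,r)$.
So the terms of lowest order of a closed $q$-form can be removed by subtracting an exact form, with a primitive of
the same order. Repeating this step yields a primitive, because only finitely many orders occur in each $F_k$.

(b) By (a), $H^q_{[r]}(F)$ embeds into $H^q_{[r]}(F/F^{>q})$. The module $F/F^{>q}$ has a filtration with $q+1$ quotients, which are
summands of sums of copies of $V^{\otimes k}$, $k \leq q$. By Newton's identities, every $P_n$ lies in the ideal generated
by $P_1,\ldots,P_k$. As $k \leq r$, this ideal annihilates the Koszul cohomology $H_{[r]}(V^{\otimes k})$.
So each $\pa_n$ acts as zero on the cohomology of each of the $q+1$ quotients, and the claim follows.
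\end{proof}

The next proof uses the invariant theory of matrices \cite{Proc76} in the manner of Loday, Quillen and Tsygan
\cite{LQ84,Tsyg83}. We only need Schur-Weyl duality: the natural map
$\bC[\mathfrak{S}_m] \to (\Mat_N^{\otimes m})^{\GL_N}$ is surjective, and it is bijective if $m \leq N$.

\begin{proposition}
\label{prop:stable}
If $N>2q$, then $\kappa : \Lambda \otimes \Xi \to C(\cO_N)$ induces an isomorphism on cohomology in all
degrees $\leq q$.
\end{proposition}
\begin{proof}
$\GL_N$ acts on $\cO_N$ by conjugation and commutes with the flows. For $\ell \geq 0$, evaluation on the generic matrices
gives a map of modules
\[
   T_\ell := S(\Bn) \otimes B^{\otimes \ell} \otimes \bC[\mathfrak{S}_\ell] \; \longrightarrow \;
   (\cO_N \otimes \Mat_N^{\otimes \ell})^{\GL_N} \, ,
\]
which sends $f \otimes b_1 \otimes \cdots \otimes b_\ell \otimes \sigma$ to $f \, (b_1 \otimes \cdots \otimes b_\ell) \, \sigma$.
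It preserves the order. In order $k$ it is the map
\[
   \big( \bC[\mathfrak{S}_{k+\ell}] \otimes V^{\otimes k} \big)_{\mathfrak{S}_k} \longrightarrow
   \big( (\Mat_N^{\otimes (k+\ell)})^{\GL_N} \otimes V^{\otimes k} \big)_{\mathfrak{S}_k} \; .
\]
Here the cycles of a permutation that avoid the last $\ell$ points give the cyclic words. The other cycles
give the permutation $\sigma$ and the words $b_i$. So the map is surjective, and its kernel is of word type and lies in
orders $k > N-\ell$. For $\ell \leq q$ these orders exceed $q+1$. By lemma~\ref{lem:depth}(a), the map then induces an
isomorphism on cohomology in degrees $\leq q$.

The case $\ell=0$ and corollary~\ref{cor:multitrace} prove the assertion with $\cO_N^{\GL_N}$ in place of $\cO_N$.
It remains to show that the isotypic component $\cO_N[\pi]$ of a nontrivial irreducible representation $\pi$ has no
cohomology in degrees $\leq q$. This component is of word type.

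If $\pi$ does not occur in $\Mat_N^{\otimes q}$, it does not occur in $\Mat_N^{\otimes k}$ for any $k \leq q$. Then
lemma~\ref{lem:depth}(a) applies.

Otherwise, $(\cO_N[\pi] \otimes \Mat_N^{\otimes q})^{\GL_N}$ is a direct summand of
$(\cO_N \otimes \Mat_N^{\otimes q})^{\GL_N}$, and $\cO_N[\pi]$ is a finite sum of copies of a direct summand of it.
Since $B = \bC \oplus B^+$, (\ref{B-acyclic}) shows that all the cohomology of $T_q$ comes from the summand
$S(\Bn) \otimes \bC[\mathfrak{S}_q]$. The image of this summand lies in
$\cO_N^{\GL_N} \otimes (\Mat_N^{\otimes q})^{\GL_N}$, the summand belonging to the trivial representation.
Hence the summand belonging to $\pi$ has no cohomology in degrees $\leq q$.
\end{proof}

\section{Descent to small matrices and to finitely many times}
\label{sec:descent}
Let $K_I$ be the mapping cone of $\kappa_I$. There is an exact sequence
\begin{equation}
   (\Lambda_I \otimes \Xi)^q \to H^q_I(\cO_N) \to H^q(K_I) \to (\Lambda_I \otimes \Xi)^{q+1} \to H^{q+1}_I(\cO_N) \, ,
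   \label{cone}
\end{equation}
and theorem~\ref{thm:riccati} says that $H^q(K_{[r]}) = 0$ for $q<r$.
For $I \subset \bN$, we filter $\Lambda \otimes \Xi$ and $C(\cO_N)$ by the number of factors $dt_n$ with $n \notin I$.
The map $\kappa$ preserves the filtrations, and the associated graded map is a product of copies of $\kappa_I$. So
(\ref{HS}) takes the form
\begin{equation}
   E_1^{p,q} = \prod_{J \subset \bN \setminus I , \; |J|=p} dt_J \, H^q(K_I) \; \Longrightarrow \; H^{p+q}(K_\bN) \; .
   \label{HS-cone}
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm:riccati} for $r=\infty$]
We use the classical fact that the flows $\pa_M, \pa_{2M}, \ldots$ form a hierarchy for matrices that are $M$ times
as large. Define $M \times M$ block matrices $\hat X_{ij}$ with entries
\[
    (\hat X_{ij})_{\alpha\gamma} = X_{Mi+\alpha , \, Mj+M-1-\gamma} \qquad \quad 0 \leq \alpha,\gamma < M \; .
\]
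This identifies $\cO_N$ with $\cO_{MN}$. The equation $(Mj+M-1-\gamma) + (Mi+\alpha) = Mn-1$ is equivalent to
$\alpha=\gamma$ and $i+j=n-1$. Therefore $\pa_{Mn}$ acts on the $\hat X_{ij}$ as the flow $\pa_n$ in (\ref{riccati}),
and $\Theta^{(Mn)}$ is the corresponding matrix $\Theta^{(n)}$ written in blocks. The two rings are graded
differently. But the coefficients of our forms are arbitrary formal linear combinations of monomials, so the
complexes coincide.

Hence, for $I = M\bN$, the cone $K_I$ for $\cO_N$ is the cone $K_\bN$ for $\cO_{MN}$. Given $q$, choose $M > 2q+2$.
By proposition~\ref{prop:stable} and (\ref{cone}), $H^i(K_I)=0$ for $i \leq q$. Now (\ref{HS-cone}) shows that
$H^q(K_\bN)=0$ for $\cO_N$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:riccati} for finite $r$]
Let $I=[r]$. Suppose that $H^q(K_I) \neq 0$ for some $q<r$, and take the least such $q$.
In (\ref{HS-cone}), the differential $d_1$ on $E_1^{0,q}$ has the form $\sum_{n>r} dt_n \, \nabla_n$, with operators
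$\nabla_n$ on $H^q(K_I)$. They are compatible with (\ref{cone}), in which they act as $\pa_n$ on $H^q_I(\cO_N)$ and as zero
on $(\Lambda_I \otimes \Xi)^{q+1}$. By lemma~\ref{lem:depth}(b), every product of $q+2$ of them vanishes.
So they have a nonzero common kernel, which means that $E_2^{0,q} \neq 0$.
The lower rows of the spectral sequence are zero, so this term survives. That contradicts $H^q(K_\bN)=0$.
\end{proof}

\section{Conservation laws of the KP hierarchy}
\label{sec:KP}
We now set $N=1$ and remove the potentials $v_n$. Let $\tilde I$ be the union of $[r]$ and the negative integers,
and write $\tilde d$ for the differential of $C_{\tilde I}(\cO)$. By lemma~\ref{lem:potentials},
\[
    \tilde d v_m = dv_m + m \, ds_m \, ,
\]
where $dv_m \in C^1_{[r]}(\cA)$ is as in section~\ref{sec:intro}. Define a homomorphism
$\rho : C_{\tilde I}(\cO) \to C_{[r]}(\cA)$ that is the identity on $C_{[r]}(\cA)$ and satisfies
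\[
    \rho(v_m) = 0 \, , \qquad \rho(ds_m) = - \frac{1}{m} \, dv_m \; .
\]
It is well defined, since in a homogeneous form each $dt_J$, $J \subset [r]$, is accompanied by only finitely many
monomials in the $ds_m$. It preserves weights, and $\rho \, \tilde d = d \, \rho$, as one sees on generators. With $\Theta$ formed
over $\tilde I$, we define
\begin{equation}
    \chi_{2j-1} = \rho(\theta_{2j-1}) = \rho \big( \tr ( \Theta^{2j-1} - \Theta_0^{2j-1} ) \big)
    \qquad \quad j=2,3,\ldots \; .    \label{chi}
\end{equation}
These forms are closed, have weight zero, and have coefficients in $\cA$.

\begin{lemma}
\label{lem:rho}
$\rho$ induces an isomorphism on cohomology.
\end{lemma}
\begin{proof}
By lemma~\ref{lem:potentials}, the complex for the negative times alone is, in each weight, the polynomial de Rham
complex of $\cA[v_1,v_2,\ldots]$ over $\cA$. Its cohomology is $\cA$, in degree zero. By (\ref{HS}), the inclusion of
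$C_{[r]}(\cA)$ into $C_{\tilde I}(\cO)$ is an isomorphism on cohomology. The map $\rho$ is a left inverse of this inclusion.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Give $\Lambda_{\tilde I} \otimes \Xi$ the differential with $\xi_1 \mapsto \tilde\omega$ that vanishes on all other generators.
By (\ref{theta}) and (\ref{anomaly}), $\xi_k \mapsto \theta_k$ defines a map of complexes
\[
    \tilde\kappa : \; \Lambda_{\tilde I} \otimes \Xi \longrightarrow C_{\tilde I}(\cO) \; .
\]
Filter both sides by the number of factors $ds_m$. The associated graded map is a product of copies of $\kappa_{[r]}$.
By theorem~\ref{thm:riccati}, the cone of $\tilde\kappa$ has no cohomology in degrees $<r$. Together with
lemma~\ref{lem:rho}, this shows that $\rho \, \tilde\kappa$ is an isomorphism on cohomology in degrees $<r$.

(a) Multiplication by $\tilde\omega$ is injective on $\Lambda_{\tilde I}$ in degrees $<r$. For finite $r$, this is the
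Lefschetz property of a symplectic form on a space of dimension $2r$, with the $ds_m$, $m>r$, treated as coefficients.
For $r=\infty$, it follows by setting $dt_n=0$ for $n>r'$ and letting $r'$ grow. In degrees $<r$, the cohomology of
$\Lambda_{\tilde I} \otimes \Xi$ is therefore
\[
    \big( \Lambda_{\tilde I} / (\tilde\omega) \big) \otimes \bigwedge(\xi_3,\xi_5,\ldots) \; .
\]
The map $\rho \, \tilde\kappa$ sends $dt_n$, $ds_m$ and $\xi_{2j-1}$ ($j \geq 2$) to $dt_n$, $-dv_m/m$ and $\chi_{2j-1}$.
This substitution turns $\tilde\omega$ into $-\omega$. All maps preserve weights, and a homogeneous form has polynomial
coefficients. Taking homogeneous components, we obtain (a).

(b) For finite $r$, the homogeneous components of our complexes are finite-dimensional, so we may work with finite sums
throughout. Tensor the source and the target of $\rho \, \tilde\kappa$ with $\bC[t_1,\ldots,t_r]$, and add
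$\sum_n dt_n \, \pa/\pa t_n$ to the differentials. The degree in $t$ defines an increasing, exhaustive filtration of the new
cone, whose quotients are sums of copies of the old cone. So the new map is still an isomorphism on cohomology in
degrees $<r$. In its source we replace the generator $\xi_1$ by the closed element
\[
    \xi_1' = \xi_1 - \sum_{n \leq r} n \, t_n \, ds_n \; .
\]
The source is then the tensor product of the polynomial de Rham complex in $t_1,\ldots,t_r$ with
$\bigwedge(ds_1,ds_2,\ldots;\xi_1',\xi_3,\xi_5,\ldots)$, on which the differential vanishes.
The first factor has cohomology $\bC$. Since $\rho(\theta_1)=0$, the image of $\xi_1'$ is
$\sum_n t_n \, dv_n = \chi_1$. This proves (b).
\end{proof}

\section{Final remarks}
\label{sec:final}
In degree one, theorems~\ref{thm:main} and \ref{thm:riccati} characterize the $\tau$-function. For $r \geq 2$, every closed
one-form over $\cA$ is, up to exact and constant forms, a combination of the $dv_m$. Once the $v_m$ are adjoined,
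the only new closed one-form is $-\theta_1 = d \log \tau$. The classes $\theta_3,\theta_5,\ldots$ continue this sequence in the same way as the
forms $\tr (g^{-1}dg)^{2j-1}$ continue $d \log \det g$ on the general linear group. The class $\chi_{2j-1}$ appears as a
conservation law as soon as there are $2j$ times, so none of these classes is visible in the three variables of the KP equation.

The theorem about the scalar equation was reached through the noncommutative hierarchy. In the free algebra the flows
become multiplication by power sums, and the outer coproduct then supplies the operators that make the cohomology vanish.
We do not know a proof that stays within the commutative setting.

Our classification concerns polynomial densities. For matrices it is stated at the level of the Riccati system, and
we have not carried out the removal of the potentials, which then do not commute. It would also be interesting to
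treat the Gelfand-Dickey reductions, and the rest of the variational bicomplex, by the same method.

\end{document}
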